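\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\Bax}{\mathrm{Bax}}
\newcommand{\cri}{\mathrm{cri}}
\newcommand{\ema}{\mathrm{ema}}
\newcommand{\lma}{\mathrm{lma}}
\newcommand{\rma}{\mathrm{rma}}
\newcommand{\lmi}{\mathrm{lmi}}
\newcommand{\rmi}{\mathrm{rmi}}

\begin{document}

\title[Baxter inversion sequences and records]{Baxter inversion sequences and the records of Baxter permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Kim proved by the obstinate kernel method that the number of one-entry extensions of a sequence in $\I_n(\geq,\geq,>)$ is distributed like the number of left-to-right maxima plus the number of right-to-left maxima of a Baxter permutation, and they asked for a bijection. We construct one. It also carries a second statistic, sending the number of entries with $e_i=i-1$ to the number of left-to-right minima, and so it proves a new bivariate equidistribution. The same construction yields a polynomial identity that determines the joint distribution of the two parameters of Lin and Kim, whose theorem concerns their sum.
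\end{abstract}

\maketitle

\section{Introduction}

An {\em inversion sequence} of length $n$ is an integer sequence $e=(e_1,\ldots,e_n)$ with $0\leq e_i\leq i-1$ for all $i$. These sequences encode the permutations of $\{1,\ldots,n\}$. Much of the work on their patterns, which began with~\cite{cor,mash}, aims to match a class of inversion sequences with a class of permutations while respecting classical statistics.

Following Martinez and Savage~\cite{ms}, let $\I_n(\geq,\geq,>)$ be the set of inversion sequences of length $n$ in which no $i<j<k$ satisfy $e_i\geq e_j\geq e_k$ and $e_i>e_k$. Its elements are the {\em Baxter inversion sequences}. A permutation $\pi=\pi_1\cdots\pi_n$ is a {\em Baxter permutation} if no $i<j<j+1<k$ satisfy
$$
\pi_{j+1}<\pi_i<\pi_k<\pi_j\qquad\text{or}\qquad\pi_j<\pi_k<\pi_i<\pi_{j+1}.
$$
The set $\Bax_n$ of these permutations is counted by the {\em Baxter number} $B_n$~\cite{chung}, and it was conjectured in~\cite{ms} that $|\I_n(\geq,\geq,>)|=B_n$.

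We need the following statistics. For a permutation $\pi$, let $\lma(\pi)$, $\rma(\pi)$, $\lmi(\pi)$ and $\rmi(\pi)$ count its left-to-right maxima, right-to-left maxima, left-to-right minima and right-to-left minima. For $e\in\I_n(\geq,\geq,>)$, let
$$
\ema(e):=|\{i: e_i=i-1\}|
$$
count the {\em entries that are maximal}, and let the {\em critical value} $\cri(e)$ be the least $c$ with $(e_1,\ldots,e_n,c)\in\I_{n+1}(\geq,\geq,>)$. Exactly $n+1-\cri(e)$ values can be appended to $e$. Lin and Kim~\cite[Theorem~4.1]{lk} settled the conjecture in the following form.

\begin{theorem}[Lin and Kim]\label{thm:lk}
For $n\geq1$,
\begin{equation}\label{eq:lk}
\sum_{e\in\I_n(\geq,\geq,>)}u^{n+1-\cri(e)}=\sum_{\pi\in\Bax_n}u^{\lma(\pi)+\rma(\pi)}.
\end{equation}
\end{theorem}

Their proof uses the obstinate kernel method of Bousquet-M\'elou~\cite{bo} and a computer algebra check, and they asked for a bijective proof of~\eqref{eq:lk}. Beaton, Bouvel, Guerrini and Rinaldi~\cite[Section~4]{bbgr} later asked for a closer link between these sequences and any other Baxter family. The case $u=1$ was then proved bijectively by Yan and Yu~\cite{yy} through open partition diagrams, which Courtiel, Fusy, Lepoutre and Mishna~\cite{cflm} had put in bijection with Baxter permutations. As far as we know, no bijection has been shown to respect the statistics in~\eqref{eq:lk}, and no refinement of~\eqref{eq:lk} by a second statistic has appeared. Our main result provides both.

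\begin{theorem}\label{thm:main}
For $n\geq1$, there is an explicit bijection $\Phi:\I_n(\geq,\geq,>)\rightarrow\Bax_n$ such that
$$
(\ema,\,n+1-\cri)(e)=(\lmi,\,\lma+\rma)\,\Phi(e)
$$
for every $e\in\I_n(\geq,\geq,>)$. Consequently,
\begin{equation}\label{eq:main}
\sum_{e\in\I_n(\geq,\geq,>)}t^{\ema(e)}u^{n+1-\cri(e)}=\sum_{\pi\in\Bax_n}t^{\lmi(\pi)}u^{\lma(\pi)+\rma(\pi)}.
\end{equation}
\end{theorem}

For instance, when $n=4$ both sides of~\eqref{eq:main} equal
$$
t(2u^4+4u^5)+t^2(2u^3+5u^4+2u^5)+t^3(2u^3+3u^4+u^5)+t^4u^5.
$$
The map $\Phi$ is defined recursively from a few local exchanges. It uses neither Theorem~\ref{thm:lk} nor the involution principle.

The statistic $n+1-\cri(e)$ is the sum of the two {\em parameters}
$$
p(e):=\max(e)+1-\cri(e)\qquad\text{and}\qquad q(e):=n-\max(e)
$$
introduced in~\cite{lk}, where $\max(e)$ is the largest entry of $e$. Our second result separates them. Put
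$$
g_k:=\frac{(u-1)u^k-(v-1)v^k}{u-v}\quad(k\geq-1),\qquad g_k^{(t)}:=t\,g_k-(t-1)\,uv\,g_{k-1}\quad(k\geq0).
$$
Since $g_0=1$ and $g_{-1}=1/(uv)$, we have $g_0^{(t)}=1$.

\begin{theorem}\label{thm:poly}
For $n\geq1$,
\begin{equation}\label{eq:poly}
\sum_{e\in\I_n(\geq,\geq,>)}t^{\ema(e)}(uv)^{q(e)-1}\,g^{(2)}_{p(e)-1}=\sum_{\pi\in\Bax_n}t^{\lmi(\pi)}\,g^{(t)}_{\lma(\pi)-1}\;g_{\rma(\pi)-1}.
\end{equation}
\end{theorem}

At $v=1$, both $g_k$ and $g_k^{(t)}$ become $u^k$, so~\eqref{eq:poly} reduces to~\eqref{eq:main}. In general it determines the distribution of $(\ema,p,q)$ from that of $(\lmi,\lma,\rma)$; see Corollary~\ref{cor:det}.

Section~\ref{sec:trees} encodes both families as walks. Section~\ref{sec:inv} transforms the walks of inversion sequences into walks of an auxiliary kind, and Section~\ref{sec:perm} does the same for permutations, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly}.

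\section{Generating trees}\label{sec:trees}

\subsection{Walks}
A {\em state} is a symbol $\sigma$ with a nonnegative integer {\em level}. A {\em term} is an expression $t^i\sigma$ with $i\geq0$, and a {\em sum} is a finite formal sum of terms, with repetitions allowed and no subtraction. Each state will have a {\em rule} $\partial\sigma$, which is a sum. We extend $\partial$ additively, with $\partial(t^i\sigma)=t^i\partial\sigma$.

A {\em walk of length $m$ from a sum $A$} consists of a term of $A$, followed by $m$ successive choices of a term in the rule of the current state. Different copies of a term count as different choices. The {\em degree} of a walk is the total exponent of $t$ collected, and its {\em level} is that of its last state. Thus the walks of length $m$ from $A$ are the terms of $\partial^mA$.

We write $A\cong_mA'$ when we have constructed a bijection, preserving degree and level, between the walks of length $m$ from $A$ and those from $A'$. For $m=0$ this is a matching of terms. All other bijections are built by three operations:
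\begin{itemize}
\item[(O1)] taking identity maps, inverses and compositions;
\item[(O2)] passing from $A\cong_mA'$ and $C\cong_mC'$ to $A+C\cong_mA'+C'$ and to $tA\cong_mtA'$;
\item[(O3)] passing from $\partial A\cong_m\partial A'$ to $A\cong_{m+1}A'$.
\end{itemize}
In particular, we never deduce $A\cong_mA'$ from $A+C\cong_mA'+C$. When a term is repeated, any fixed pairing of its copies will do. To be definite, we keep the copies in the order in which they arise.

\subsection{The two rules}
For $0\leq h\leq s$, introduce a state $E(s,h)$ of level $s$, with
\begin{equation}\label{rule:E}
\partial E(s,h)=H(s+1,h)+E(h+1,h+1)+\sum_{r=h+1}^{s}E(r,h+1),
\end{equation}
where $H(s,h):=tE(s,0)+E(s,1)+\cdots+E(s,h)$. The next lemma is~\cite[Lemma~4.3]{lk} in new coordinates, with a weight added.

\begin{lemma}\label{lem:E}
The sequences $e\in\I_n(\geq,\geq,>)$ correspond bijectively to the walks of length $n-1$ from $E(0,0)$. The walk of $e$ has degree $\ema(e)-1$ and ends at $E(s,h)$, where $s=n-1-\cri(e)$ and $h=n-1-\max(e)$.
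\end{lemma}

\begin{proof}
The claim holds for $e=(0)$. A value $b\in\{0,\ldots,n\}$ can be appended to $e$ unless some $i<j$ satisfy $e_i\geq e_j\geq b$ and $e_i>b$. Hence the admissible values are $\cri(e)\leq b\leq n$, and $\cri(e)\leq\max(e)$. There are three cases.
\begin{itemize}
\item If $b>\max(e)$, the critical value does not change and the new state is $E(s+1,n-b)$. The statistic $\ema$ increases exactly when $b=n$. These values give $H(s+1,h)$.
\item If $b=\max(e)$, the critical value becomes $\max(e)$, which gives $E(h+1,h+1)$.
\item If $b<\max(e)$, the critical value becomes $b+1$ and the new state is $E(n-1-b,h+1)$. These values give the last sum in~\eqref{rule:E}.\qedhere
\end{itemize}
\end{proof}

For $\alpha,\beta\geq0$, introduce a state $P(\alpha,\beta)$ of level $\alpha+\beta$, with
\begin{equation}\label{rule:P}
\partial P(\alpha,\beta)=L(\alpha,\beta+1)+R(\beta,\alpha+1),
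\end{equation}
where, for $w\geq0$ and $y\geq1$,
$$
L(w,y):=tP(0,y)+\sum_{x=1}^{w}P(x,y)\qquad\text{and}\qquad R(w,y):=\sum_{x=0}^{w}P(y,x).
$$

\begin{lemma}\label{lem:P}
The permutations $\pi\in\Bax_n$ correspond bijectively to the walks of length $n-1$ from $P(0,0)$. The walk of $\pi$ has degree $\lmi(\pi)-1$ and ends at $P(\alpha,\beta)$, where $\alpha=\lma(\pi)-1$ and $\beta=\rma(\pi)-1$.
\end{lemma}

\begin{proof}
We use the classical growth of Baxter permutations~\cite{chung,bo}. Each element of $\Bax_{n+1}$ arises exactly once by inserting $n+1$ into some $\pi\in\Bax_n$, either immediately before a left-to-right maximum or immediately after a right-to-left maximum, and every such insertion gives a Baxter permutation.

Insertion before the $(x+1)$-st left-to-right maximum, counted from the left, leads to $P(x,\beta+1)$. Insertion after the $(x+1)$-st right-to-left maximum, counted from the right, leads to $P(\alpha+1,x)$. The statistic $\lmi$ increases exactly when $n+1$ is placed first, that is, for $x=0$ in the former case.
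\end{proof}

So Theorem~\ref{thm:main} amounts to the relation $E(0,0)\cong_{n-1}P(0,0)$.

\section{Baxter inversion sequences}\label{sec:inv}

We introduce auxiliary states of level $s$, namely $J(s,h)$ for $0\leq h\leq s$ and $K(s,h)$ for $0\leq h<s$. We call $h$ their {\em height}, and we use the abbreviations
\begin{equation}\label{abbr}
K(s,s):=tJ(s,s)\qquad\text{and}\qquad M(s,h):=K(s,0)+\sum_{k=0}^{h-1}K(s,k).
\end{equation}
Note that $M(s,h)$ contains $K(s,0)$ twice when $h\geq1$. The rules are
\begin{align}
\partial J(s,h)&=tJ(s+1,h)+M(s+1,h)+\sum_{r=h+1}^{s}J(r,h+1)&&(0\leq h\leq s),\label{rule:J}\\
\partial K(s,h)&=M(s+1,h+1)+\sum_{r=h+1}^{s}K(r,h+1)&&(0\leq h<s).\label{rule:K}
\end{align}
The goal of this section is $J(0,0)\cong_mE(0,0)$. It is one case of four exchanges that are constructed together.

\begin{proposition}\label{prop:ex}
For all $m\geq0$ and $0\leq h<s$,
\begin{align}
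K(s,h)+tJ(s,h+1)&\cong_m tJ(s,h)+J(s,h+1),\label{exA}\\
K(s,h)+tJ(s,h)&\cong_m tE(s,h)+J(s,h+1),\label{exB}\\
2J(s,h)&\cong_m E(s,h)+J(s,h+1),\label{exC}
\end{align}
and for all $m,s\geq0$,
\begin{equation}\label{exD}
J(s,s)\cong_mE(s,s).
\end{equation}
\end{proposition}

We first record two ways of chaining these exchanges.

\begin{lemma}\label{lem:chain}
Suppose that Proposition~\ref{prop:ex} holds for a given $m$. Then for $0\leq a\leq b\leq s$,
\begin{equation}\label{chain}
\sum_{k=a}^{b-1}K(s,k)+tJ(s,b)\cong_m tJ(s,a)+\sum_{k=a+1}^{b}J(s,k),
\end{equation}
and for $0\leq h\leq s$,
\begin{equation}\label{conv}
\partial J(s,h)\cong_m H(s+1,h)+\sum_{r=h+1}^{s+1}J(r,h+1).
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{chain}, apply~\eqref{exA} at heights $b-1,b-2,\ldots,a$ in turn. For~\eqref{conv}, let $E_k$, $J_k$, $K_k$ denote the states of level $s+1$ and height $k$. Then
\begin{align*}
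tJ_h+M(s+1,h)&\cong_m K_0+tJ_0+(J_1+\cdots+J_h)&&\text{by \eqref{chain}}\\
&\cong_m tE_0+J_1+(J_1+\cdots+J_h)&&\text{by \eqref{exB}}\\
&\cong_m tE_0+E_1+\cdots+E_h+J_{h+1}&&\text{by \eqref{exC} at heights $1,\ldots,h$.}
\end{align*}
Adding the remaining terms of~\eqref{rule:J} to both sides gives~\eqref{conv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
In each relation all terms have level $s$, and the two sides have the same multiset of degrees. This settles $m=0$. Assume the four relations for $m$, so that Lemma~\ref{lem:chain} is available. By (O3), it suffices to relate the images of the two sides under $\partial$. Write $H_k=H(s+1,k)$ and $M_k=M(s+1,k)$.

{\em Relation~\eqref{exA}.} Put $C=M_{h+1}+tM_h+tJ(h+1,h+1)$. Since $M_{h+1}=M_h+K(s+1,h)$ and $K(h+1,h+1)=tJ(h+1,h+1)$, the images of the left and right sides are
\begin{align*}
&C+t\bigl(K(s+1,h)+tJ(s+1,h+1)\bigr)+\sum_{r=h+2}^{s}\bigl(K(r,h+1)+tJ(r,h+2)\bigr),\\
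&C+t\bigl(tJ(s+1,h)+J(s+1,h+1)\bigr)+\sum_{r=h+2}^{s}\bigl(tJ(r,h+1)+J(r,h+2)\bigr).
\end{align*}
Use the identity map on $C$ and~\eqref{exA} on each bracket.

{\em Relation~\eqref{exB}.} Put $C=M_{h+1}+tH_h+tJ(s+1,h+1)$. Using~\eqref{conv} in the first line and~\eqref{rule:J} in the second, we get
\begin{align*}
\partial\bigl(K(s,h)+tJ(s,h)\bigr)&\cong_m C+2tJ(h+1,h+1)+\sum_{r=h+2}^{s}\bigl(K(r,h+1)+tJ(r,h+1)\bigr),\\
\partial\bigl(tE(s,h)+J(s,h+1)\bigr)&=C+2tE(h+1,h+1)+\sum_{r=h+2}^{s}\bigl(tE(r,h+1)+J(r,h+2)\bigr).
\end{align*}
Use the identity map on $C$, then~\eqref{exD} at level $h+1$, and~\eqref{exB} on each bracket.

{\em Relation~\eqref{exC}.} By~\eqref{conv} and the equality $H_{h+1}=H_h+E(s+1,h+1)$,
\begin{align*}
\partial\bigl(2J(s,h)\bigr)&\cong_m 2H_h+2J(h+1,h+1)+\sum_{r=h+2}^{s+1}2J(r,h+1),\\
\partial\bigl(E(s,h)+J(s,h+1)\bigr)&\cong_m 2H_h+2E(h+1,h+1)+\sum_{r=h+2}^{s+1}\bigl(E(r,h+1)+J(r,h+2)\bigr).
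\end{align*}
Use~\eqref{exD} at level $h+1$ and~\eqref{exC} for each $r$.

{\em Relation~\eqref{exD}.} By~\eqref{conv} and~\eqref{exD},
\[
\partial J(s,s)\cong_mH_s+J(s+1,s+1)\cong_mH_s+E(s+1,s+1)=\partial E(s,s).\qedhere
\]
\end{proof}

\section{Baxter permutations}\label{sec:perm}

Rather than converting the states $P(\alpha,\beta)$ one at a time, we convert the sums $L(w,y)$ and $R(w,y)$. Each of these collects the permutations obtained from one parent by inserting a new maximum on one side of the old maximum.

Fix $w\geq0$ and $y\geq1$, and put $h_x:=\min(w-x,y)$ for $0\leq x\leq w$. Define
\begin{align*}
L^*(w,y)&:=tJ(y,h_0)+\sum_{x=1}^{w}K(x+y,h_x),\\
R^*(w,y)&:=\sum_{\substack{0\leq x\leq w\\ w-x\geq y}}J(x+y,h_x)+\sum_{\substack{0\leq x\leq w\\ w-x<y}}K(x+y,h_x).
\end{align*}
Each sum has one term of level $x+y$ for every $0\leq x\leq w$. Every $K$ that occurs has height smaller than its level, so none of them is the abbreviation in~\eqref{abbr}.

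\begin{proposition}\label{prop:fam}
For all $m,w\geq0$ and $y\geq1$, we have $L(w,y)\cong_mL^*(w,y)$ and $R(w,y)\cong_mR^*(w,y)$.
\end{proposition}

\begin{proof}
For $m=0$, match the terms of equal level. The only terms of positive degree are $tP(0,y)$ and $tJ(y,h_0)$, and both have level $y$.

Assume the claim for $m$. Put $\varepsilon_0=t$, and $\varepsilon_x=1$ for $x\geq1$. By~\eqref{rule:P},
\begin{align*}
\partial L(w,y)&\cong_m\mathcal L:=\sum_{x=0}^{w}\varepsilon_x\bigl(L^*(x,y+1)+R^*(y,x+1)\bigr),\\
\partial R(w,y)&\cong_m\mathcal R:=\sum_{x=0}^{w}\bigl(R^*(x,y+1)+L^*(y,x+1)\bigr).
\end{align*}
We shall show that $\mathcal L\cong_m\partial L^*(w,y)$ and $\mathcal R=\partial R^*(w,y)$, which is enough by (O3).

All levels occurring in these four sums lie between $1$ and $w+y+1$. Fix such a level $r$, and put
$$
\kappa=\min(r,w+1),\qquad\nu=w+y+1-r,\qquad\mu=\min(\nu,y).
$$
Write $J_k=J(r,k)$, $K_k=K(r,k)$ and $K[a,b]=K_a+\cdots+K_b$, the last being empty if $a>b$. The terms of level $r$ are found as follows.
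\begin{itemize}
\item[(i)] The sums $L^*(x,y+1)$ and $R^*(x,y+1)$ contribute only if $r\geq y+1$. Put $d=x-(r-y-1)$. There is one term, of height $\min(d,y+1)$, for each $0\leq d\leq\nu$. In $L^*$ it has type $tJ$ if $r=y+1$, and type $K$ otherwise. In $R^*$ it has type $J$ if $d\geq y+1$, and type $K$ otherwise.

\item[(ii)] The sums $L^*(y,x+1)$ and $R^*(y,x+1)$ have a term of level $r$ when $0\leq r-x-1\leq y$, and its height is $\min(y+1+x-r,\,x+1)$.

If $r\leq y$, there is one term for each $0\leq x<\kappa$. It is $J_{x+1}$ in $R^*$. It is $K_{x+1}$ in $L^*$, where~\eqref{abbr} covers the case $x+1=r$.

If $r\geq y+1$, there is one term for each $0\leq d\leq\mu$, with $d$ as in (i). It is $K_d$ in $R^*$. In $L^*$ it is $K_d$ for $d<y$, and $tJ_y$ for $d=y$.

\item[(iii)] Apply $\partial$ to the term of index $x$ in $L^*(w,y)$ or $R^*(w,y)$. The part of its rule that raises the level reaches level $r$ only for $x=r-y-1$, and then $w-x=\nu$ and $h_x=\mu$. The rest of its rule gives one term of the same type and of height $h_x+1$, provided that $h_x<r\leq x+y$. This condition reads $0\leq w-x<\kappa$ if $r\leq y$, and $0\leq w-x<\nu$ if $r\geq y+1$.
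\end{itemize}

We now compare $\mathcal L$ with $\partial L^*=\partial L^*(w,y)$ at level $r$, using (i) and (ii) for the former and (iii) for the latter.

{\em Case $r\leq y$.} The terms are
$$
\mathcal L:\quad tJ_1+J_2+\cdots+J_\kappa,\qquad\qquad\partial L^*:\quad K[1,\kappa-1]+tJ_\kappa.
$$
On the right, $tJ_\kappa$ comes from $tJ(y,h_0)$ if $\kappa=w+1$, and it is $K_r$ otherwise. The two sums are related by~\eqref{chain}.

{\em Case $r=y+1$.} Here $d=x$ and $\nu=w$, and the terms are
\begin{align*}
\mathcal L:&\quad t(tJ_0+J_1+\cdots+J_\mu)+(\nu-\mu)\,tJ_{y+1}+tK_0+K[1,\mu],\\
\partial L^*:&\quad t(K[0,\mu-1]+tJ_\mu)+tK_0+K[1,\mu]+(\nu-\mu)K_{y+1}.
\end{align*}
The two leading brackets are related by~\eqref{chain}. The other terms coincide, since $K_{y+1}=tJ_{y+1}$ at this level.

{\em Case $r\geq y+2$.} Only indices $x\geq1$ contribute, and the two sums are equal:
\begin{align*}
\mathcal L:&\quad K[0,\mu]+(\nu-\mu)K_{y+1}+K[0,\mu],\\
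\partial L^*:&\quad K_0+K[0,\mu]+K[1,\mu]+(\nu-\mu)K_{y+1}.
\end{align*}

It remains to compare $\mathcal R$ with $\partial R^*=\partial R^*(w,y)$. If $r\leq y$, the part of level $r$ is $K[1,\kappa]$ in both. If $r\geq y+1$, put $X=K_\mu$ when $\nu<y$ and $X=tJ_\mu$ when $\nu\geq y$. The terms are then
\begin{align*}
\mathcal R:&\quad K[0,\mu]+(\nu-\mu)J_{y+1}+K[0,\mu-1]+X,\\
\partial R^*:&\quad K_0+K[0,\mu-1]+X+K[1,\mu]+(\nu-\mu)J_{y+1}.
\end{align*}
These sums are equal, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fam}, for every $m\geq0$,
$$
\partial P(0,0)=L(0,1)+R(0,1)\cong_m tJ(1,0)+K(1,0)=\partial J(0,0).
$$
Hence $P(0,0)\cong_mJ(0,0)$ for all $m\geq0$, the case $m=0$ being trivial. Together with~\eqref{exD}, this gives
\begin{equation}\label{eq:comp}
E(0,0)\cong_{n-1}J(0,0)\cong_{n-1}P(0,0).
\end{equation}
Let $\Phi$ be this bijection, read through Lemmas~\ref{lem:E} and~\ref{lem:P}. If $\pi=\Phi(e)$, equality of degrees gives $\ema(e)=\lmi(\pi)$, and equality of levels gives $n-1-\cri(e)=\lma(\pi)+\rma(\pi)-2$.
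\end{proof}

\begin{example}
Take $\pi=4312$, which grows as $1,12,312,4312$. Reading~\eqref{eq:comp} from right to left, its walk is transformed as follows:
\begin{align*}
&P(0,0)\rightarrow P(1,0)\rightarrow tP(0,1)\rightarrow tP(0,2),\\
&J(0,0)\rightarrow K(1,0)\rightarrow tJ(1,1)\rightarrow tJ(2,1),\\
&E(0,0)\rightarrow tE(1,0)\rightarrow E(1,1)\rightarrow tE(2,0).
\end{align*}
The last walk uses the first copy of $E(1,1)$ in $\partial E(1,0)$, so $\Phi(0,1,1,3)=4312$. Both objects have the pair of statistics $(3,4)$. The other two permutations with this pair are $4231=\Phi(0,1,0,3)$ and $3241=\Phi(0,1,2,0)$.
\end{example}

Deleting the last entry of a sequence and applying $\Phi$ refines the description of the Baxter triangle in~\cite[Corollary~4.2]{lk}.

\begin{corollary}
For $0\leq k\leq n-2$,
$$
\sum_{\substack{e\in\I_n(\geq,\geq,>)\\ e_n=k}}t^{\ema(e)}=\sum_{\substack{\pi\in\Bax_{n-1}\\ \lma(\pi)+\rma(\pi)\geq n-k}}t^{\lmi(\pi)}.
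$$
\end{corollary}

\begin{remark}
At $t=1$ the rules~\eqref{rule:J} and~\eqref{rule:K} coincide. They become the growth rule of inversion sequences with no weakly decreasing subsequence of length three (see~\cite{lin}), with the step that appends a maximal entry doubled. Passing through such marked objects parallels the use of marked excursions in~\cite{cflm}. The exchanges of Section~\ref{sec:inv} are in the spirit of Elizalde and Rubey~\cite{er}, who trade the contacts of a lattice path with an upper boundary for its contacts with a lower one. No result of these papers is used in our proofs.
\end{remark}

\section{The joint distribution of the parameters}\label{sec:poly}

Assign a polynomial to each state by
\begin{align*}
\varphi J(s,h)&=(uv)^hg_{s-h},&\varphi K(s,h)&=(uv)^hg^{(t)}_{s-h}\quad(h<s),\\
\varphi E(s,h)&=(uv)^hg^{(2)}_{s-h},&\varphi P(\alpha,\beta)&=g^{(t)}_\alpha g_\beta,
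\end{align*}
and extend $\varphi$ linearly over $\mathbb Z[t]$. Thus $\varphi E(s,s)=\varphi J(s,s)$, and for $h<s$,
\begin{equation}\label{eq:val}
\begin{aligned}
\varphi K(s,h)&=t\,\varphi J(s,h)-(t-1)\,\varphi J(s,h+1),\\
\varphi E(s,h)&=2\,\varphi J(s,h)-\varphi J(s,h+1).
\end{aligned}
\end{equation}
Let $c_k=\sum_{i=0}^{k}u^iv^{k-i}$ and $c_{-1}=0$, so that $g_k=c_k-c_{k-1}$ for $k\geq0$. The heights in Section~\ref{sec:perm} are explained by the following variant of the Clebsch--Gordan formula.

\begin{lemma}\label{lem:cg}
For $w\geq-1$ and $y\geq0$, we have $c_wg_y=\sum_{x=0}^{w}\varphi J\bigl(x+y,\min(w-x,y)\bigr)$.
\end{lemma}

\begin{proof}
The case $w=-1$ is trivial, and for $y=0$ the sum telescopes. Let $w\geq0$ and $y\geq1$. The identity $c_wc_k=c_{w+k}+uv\,c_{w-1}c_{k-1}$, used for $k=y$ and $k=y-1$, gives
$$
c_wg_y=g_{w+y}+uv\,c_{w-1}g_{y-1}.
$$
The first summand is the term $x=w$ of the claim. Since $uv\,\varphi J(s,h)=\varphi J(s+1,h+1)$, induction on $y$ shows that the second summand supplies the other terms.
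\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Write $A\equiv_mA'$ if $\varphi(\partial^mA)=\varphi(\partial^mA')$. By Lemmas~\ref{lem:E} and~\ref{lem:P}, identity~\eqref{eq:poly} says that $E(0,0)\equiv_{n-1}P(0,0)$.

The relations $\equiv_m$ are closed under (O1)--(O3), and the inductive steps in Sections~\ref{sec:inv} and~\ref{sec:perm} use nothing else. As $\varphi P(0,0)=\varphi J(0,0)=1$, it therefore suffices to check Propositions~\ref{prop:ex} and~\ref{prop:fam} with $\equiv_0$ in place of $\cong_m$. For Proposition~\ref{prop:ex}, this is immediate from~\eqref{eq:val} and $\varphi E(s,s)=\varphi J(s,s)$.

For Proposition~\ref{prop:fam}, Lemma~\ref{lem:cg} gives
\begin{align*}
\varphi L(w,y)&=t\,c_wg_y-(t-1)\,uv\,c_{w-1}g_y\\
&=t\sum_{x=0}^{w}\varphi J(x+y,h_x)-(t-1)\sum_{x=1}^{w}\varphi J(x+y,h_x+1),
\end{align*}
which is $\varphi L^*(w,y)$ by~\eqref{eq:val}. Likewise,
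\begin{align*}
\varphi R(w,y)&=t\,c_wg_y-(t-1)\,uv\,c_wg_{y-1}\\
&=\sum_{x=0}^{w}\Bigl(t\,\varphi J(x+y,h_x)-(t-1)\,\varphi J\bigl(x+y,\min(w-x+1,y)\bigr)\Bigr).
\end{align*}
The summand is $\varphi J(x+y,h_x)$ if $w-x\geq y$, and $\varphi K(x+y,h_x)$ otherwise. So the sum is $\varphi R^*(w,y)$.
\end{proof}

\begin{corollary}\label{cor:det}
Through~\eqref{eq:poly}, the distribution of $(\lmi,\lma,\rma)$ on $\Bax_n$ determines that of $(\ema,p,q)$ on $\I_n(\geq,\geq,>)$. Conversely, the distribution of $(p,q)$ determines that of $(\lma,\rma)$.
\end{corollary}

\begin{proof}
The top homogeneous parts of the polynomials $\varphi J(s,h)$ are the distinct Schur polynomials $(uv)^hc_{s-h}$, so the $\varphi J(s,h)$ are linearly independent. For fixed $s$, the $\varphi E(s,h)$ are obtained from them by a triangular matrix with diagonal $2,\ldots,2,1$. Hence they are independent too, which proves the first statement.

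For the second, put
$$
Q(u,v)=(u-1)(v-1)\sum_{\pi\in\Bax_n}u^{\lma(\pi)-1}v^{\rma(\pi)-1}.
$$
This polynomial is symmetric, because $\Bax_n$ is closed under reversal. At $t=1$, the right side of~\eqref{eq:poly} multiplied by $(u-v)^2$ equals $Q(u,u)+Q(v,v)-2Q(u,v)$. Setting $v=1$ recovers $Q(u,u)$, and hence $Q(u,v)$.
\end{proof}

\section{Final remarks}

Two tempting strengthenings of Theorem~\ref{thm:main} already fail for $n=4$. First, the statistics $\ema$ and $\lmi$ cannot be replaced by the underlying sets. Exactly $10$ sequences in $\I_4(\geq,\geq,>)$ have $e_2=1$, whereas $11$ permutations in $\Bax_4$ have a left-to-right minimum in position $2$, and $11$ have one of value $2$.

Second, no bijection can send $(p,q)$ to $(\lma,\rma)$ or to $(\rma,\lma)$. The parameter $q$ takes the values $1,2,3,4$ with frequencies $6,10,5,1$, while the frequencies for $\lma$ and for $\rma$ are $6,9,6,1$. Theorem~\ref{thm:poly} gives the relation that does hold between these pairs.

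We have not found a simple statistic on Baxter inversion sequences that would add the remaining record statistic $\rmi$ to~\eqref{eq:main}. It would also be interesting to have a non-recursive description of $\Phi$.

\end{document}
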